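\documentclass[11pt]{article}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\elected}{\textsc{elected}}
\newcommand{\nonelected}{\textsc{non-elected}}

\title{Short Proofs of the Sublinear Bounds for Randomized Leader Election}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short, self-contained proofs of the bounds of Kutten, Pandurangan, Peleg, Robinson and Trehan on randomized leader election in synchronous networks. Their algorithm elects a leader with high probability in $O(\tau)$ rounds and $O(\tau\sqrt n\log^{3/2}n)$ messages on any $n$-node graph of mixing time $\tau$. We analyze it by a rounding step that turns its non-uniform birthday problem into a uniform one. Their lower bound says that success probability $1/e+\eps$ costs $\Omega(\sqrt n)$ messages in a complete network. We obtain it from a single coupling of the complete network with $n$ independent trees. The same coupling shows that success with high probability costs $\Omega(\sqrt{n\log n})$ messages.
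\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In implicit leader election, one node of a network must declare itself the leader, and the others need not learn which node it is. Most nodes can therefore stay silent. Kutten, Pandurangan, Peleg, Robinson and Trehan~\cite{KPPRT} showed that about $\sqrt n$ messages are necessary and sufficient in a complete network, and they used random walks to carry the upper bound over to general graphs.

Much later work builds on these results. Gilbert, Robinson and Sourav~\cite{GRS} removed the need to know the mixing time, and Kowalski and Mosteiro~\cite{KM} improved the dependence on it. Both papers compute their intersection probabilities as if the walks had nearly uniform endpoints, which is the easy case of the birthday problem treated here. Lower bounds followed for implicit agreement~\cite{AMP}, for graphs of given conductance~\cite{GRS}, for diameter two~\cite{CPR}, and for Las Vegas algorithms~\cite{KRTZ}. These assume a success probability of more than $1/2$. For the sharp threshold $1/e$, the only earlier argument known to us is the original one.

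\subsection{Main Results}

We reprove both principal theorems of~\cite{KPPRT}. Theorem~\ref{thm:upper} below is their Theorem~2, the guarantee for their main algorithm. It contains the bounds of their Theorem~1 for complete networks as the case $\tau=1$. Theorem~\ref{thm:lower} is their Theorem~3, the lower bound. It keeps the threshold $1/e$ and allows unlimited time, unlimited message size, adversarial identifiers, and a message bound that holds only with high probability.\footnote{As in~\cite{KPPRT}, an event has high probability if it fails with probability $n^{-\Omega(1)}$. Logarithms are natural, and $n$ is assumed to be large.} The proofs use only elementary probability and no result from the literature.

\subsection{Technical Contributions}

For the upper bound, one must show that two samples from nearly equal, but possibly very uneven, distributions intersect. The argument in~\cite{KPPRT} identifies the worst distribution by Poisson approximation and Lagrangian optimization. We instead cut $n$ pieces of mass $1/(4n)$ out of the part common to both distributions, and run the ordinary birthday argument on the pieces. Splitting atoms in order to flatten a distribution is a known device in distribution testing~\cite{DK,Gol}.

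The lower bound is where most is saved. The argument in~\cite{KPPRT} defines influence clouds and shows that they are probably disjoint. It then conditions on disjointness, proves by induction over sequences of cloud configurations that all clouds have the same distribution, and conditions again on the number of clouds. We run the algorithm on $n$ separate trees, \emph{one for every node, whether or not it ever speaks}. The trees are independent and identically distributed by construction, so the configuration sequences and both conditionings disappear. The constant $1/e$ is the limit of $\max_q nq(1-q)^{n-1}$.

The idea that few messages leave the initiators unaware of each other is from~\cite{KPPRT}, as are the random ports and random identifiers. As we recall it, the agreement lower bound of~\cite{AMP} also uses the fact that first contacts probably form a forest. Exposing two random objects together until a collision occurs is a standard method~\cite{GR,BR}. What we add is the choice of the comparison network, whose non-root nodes have their coins conditioned on staying idle until addressed.

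The new proofs also avoid two steps that do not hold as written in the arXiv text of~\cite{KPPRT}. Its Lemma~1 uses $1-e^{-x}\ge x$, whereas the reverse inequality is true. Its lower bound uses $cp(1-p)^{c-1}\le 1/e$ for every number $c$ of clouds, which fails for $c=2$ and $p=1/2$, for example.

\subsection{Distributed Computing Model}

We work in the model of~\cite{KPPRT}. The network is a connected graph $G=(V,E)$ on $n$ nodes. All nodes know $n$, start together, and run the same program. Each has a private \emph{tape} of random bits. In a round, a node first sends, then receives, and then computes. It addresses its edges by local port numbers, chosen by an adversary, and initially knows nothing about their other ends. Messages have $O(\log n)$ bits in the $\mathcal{CONGEST}$ model and any length in the $\mathcal{LOCAL}$ model.

The algorithm needs no identifiers. In the lower bound, the adversary may also assign distinct identifiers from $\{1,\dots,n^4\}$, the range used in~\cite{KPPRT}, or from any larger set.

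\subsection{Leader Election}

A run \emph{solves leader election} if, from some round on, one node has status \elected{} and all others have status \nonelected. In any run, successful or not, we call a node a \emph{leader} if its status is \elected{} from some round on.

\section{Randomized Leader Election in Complete and General Networks}
\label{sec:upper}

Let $G$ be non-bipartite, and let $\pi$ be the stationary distribution of its simple random walk. The mixing time $\tau$, as defined in~\cite[Eq.~(1)]{KPPRT}, is the least $k$ such that, from every starting distribution, the distribution after $k+1$ steps is within $1/(2n)$ of $\pi$ in the maximum norm. A complete network has $\tau=1$. The nodes know a number $T=O(\tau)$ with $T\ge\tau+1$. The endpoint distribution $p$ of any $T$-step walk then satisfies
\begin{equation}\label{eq:mix}
 p(v)\ge \pi(v)-\frac1{2n}\qquad\text{for all } v\in V.
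\end{equation}

Algorithm~\ref{alg} restates Algorithm~2 of~\cite{KPPRT}. We have matched the walk length to the definition of $\tau$, and made explicit that each surviving walk yields one notification. Put $\rho=2\lceil\sqrt{n\log n}\rceil$. The \emph{record} of a node is the largest rank on any token it has held or received.

\begin{algorithm}[h!]
\caption{The random walk election of~\cite{KPPRT}}\label{alg}
\begin{enumerate}
\item Each node draws a uniform rank from $\{1,\dots,n^4\}$ and becomes a candidate with probability $2\log n/n$. A candidate creates $\rho$ tokens that carry its rank.
\item \textbf{Rounds $1,\dots,T$.} Every token moves to an independent uniformly random neighbor. If this raises the record of a node, the node sets \texttt{origin} to a port that delivered the new record. Each node then discards the tokens ranked below its record.
\item \textbf{Rounds $T+1,\dots,2T$.} The surviving tokens return as notifications. A candidate keeps those of its own rank. Any other notification is sent through \texttt{origin} if its rank is the record of its current node, and is dropped otherwise.
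\item A candidate that has collected $\rho$ notifications of its own rank becomes \elected. Every other node becomes \nonelected.
\end{enumerate}
Tokens or notifications that leave through one port together are sent as one pair (rank, count).
\end{algorithm}

\begin{theorem}\label{thm:upper}
On a connected non-bipartite $n$-node network of mixing time $\tau$, in the $\mathcal{CONGEST}$ model, Algorithm~\ref{alg} solves leader election in $O(\tau)$ rounds with $O(\tau\sqrt n\log^{3/2}n)$ messages, with high probability.
\end{theorem}

The proof rests on the following birthday bound.

\begin{lemma}\label{lem:birthday}
Let $p$ and $q$ be distributions on $V$ that both satisfy~\eqref{eq:mix}, and let $\rho\le n/5$. Take $\rho$ samples from each, all independent. The probability that no $p$-sample equals a $q$-sample is at most $\exp(-\rho^2/(21n))$.
\end{lemma}

\begin{proof}
Place $\lfloor 4n\min\{p(v),q(v)\}\rfloor\ge 4n\pi(v)-3$ \emph{tickets} on each node $v$. There are at least $4n-3n=n$ tickets in all; keep exactly $n$. Let a $p$-sample that lands on $v$ draw at most one of the tickets there, each with probability $1/(4np(v))$ and with replacement. This is possible because $v$ has at most $4np(v)$ tickets. Do likewise for $q$. Now every sample draws every ticket with probability exactly $1/(4n)$, and samples that draw the same ticket are equal.

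Let $K$ be the number of different tickets drawn by the $p$-samples, and put $x=\rho/(4n)\le1/20$. Given these tickets, the $q$-samples miss all of them with probability $(1-K/(4n))^\rho\le e^{-xK}$. Each $p$-sample, whatever the earlier ones drew, draws a new ticket with probability at least $(n-\rho)/(4n)\ge1/5$. The probability in question is therefore at most
\[
 \E\, e^{-xK}\le\Bigl(1-\frac{1-e^{-x}}5\Bigr)^{\rho}\le\exp\Bigl(-\frac{\rho^2}{21n}\Bigr),
\]
where the last step uses $1-e^{-x}\ge x/(1+x)\ge 20x/21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $C$ be the number of candidates. We have $\Prob{C=0}\le n^{-2}$ and $\Prob{C>6\log n}\le n^{-6}\,\E\, e^{C}\le n^{2(e-1)-6}\le n^{-2}$. Some two ranks coincide with probability at most $n^{-2}$. Fix candidates and ranks for which none of these three events occurs.

Everything a node sends in a round carries its record, so one $O(\log n)$-bit message per port suffices. The algorithm takes $2T$ rounds and sends at most $2TC\rho=O(\tau\sqrt n\log^{3/2}n)$ messages.

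Let $\ell$ be the candidate of highest rank. Its tokens are never discarded. At any other node that they reach, \texttt{origin} points to a node that held this rank strictly earlier. So all $\rho$ notifications return within $T$ rounds, and $\ell$ is elected.

Finally, sample the whole $T$-step walk of every token in advance. If a walk of another candidate $u$ ends where a walk of $\ell$ ends, then that token of $u$ is discarded in round $T$ at the latest, and $u$ is not elected. By Lemma~\ref{lem:birthday} and a union bound, a second node is elected with probability at most $6\log n\cdot\exp(-\rho^2/(21n))=n^{-\Omega(1)}$.
\end{proof}

We have not optimized the exponent. The proof gives error $O(n^{-4/21}\log n)$ for the stated $\rho$, and replacing the factor $2$ in $\rho$ by $7$ gives error $O(n^{-2})$. A common constant-factor estimate of $n$ only changes the constants. Bipartite graphs are handled by lazy walks, as in~\cite{KPPRT}.

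\section{Lower Bound}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
Fix $\eps>0$. Suppose that an algorithm for the complete $n$-node network solves leader election with probability at least $1/e+\eps$ and, with high probability, sends at most $f(n)$ messages of any size. Then
\[
 f(n)\ge(1-o(1))\sqrt{\eps n/2}.
\]
The same holds if the nodes have unique identifiers chosen by an adversary.
\end{theorem}

As noted in~\cite{KPPRT}, the threshold cannot be lowered: if each node elects itself with probability $1/n$, the success probability tends to $1/e$ and no message is sent.

We treat anonymous nodes first. Call a run \emph{good} if it has exactly one leader and at most $f$ messages, and \emph{bad} otherwise. Put
\[
 \beta=\max_{0\le q\le1}nq(1-q)^{n-1}=(1-1/n)^{n-1}=1/e+o(1).
\]

\begin{lemma}\label{lem:forest}
Let $0\le f<(n-1)/2$ be an integer. Run any anonymous algorithm on the complete network $K_n$, with the ports of each node numbered independently and uniformly at random. Then
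\[
 \Prob{\text{the run is bad}}\ \ge\ (1-\beta)\Bigl(1-\frac{2f}{n-1}\Bigr)^{f}.
\]
\end{lemma}

\begin{proof}
Call a tape \emph{passive} if a node that has this tape and never receives a message sends nothing and is not a leader. Call the other tapes \emph{active}, and use the same words for their owners. An active node that receives nothing is a sender or a leader. Hence, in any network,
\begin{equation}\label{eq:few}
 \text{a good run has at most $2f+1$ nodes that are active or receive a message.}
\end{equation}
If passive tapes have probability zero, the run is almost surely bad, since $n>2f+1$. So assume that they have positive probability.

\medskip\noindent\emph{The forest.}
Let $F$ consist of $n$ disjoint infinite rooted trees in which every node has $n-1$ ports, again numbered independently and uniformly. Index the roots by the nodes of $K_n$. Give each root an ordinary random tape, and each other node a random tape conditioned on being passive, all independently. Run the same program on $F$. The trees are independent, and each contains a leader with the same probability $q$. A good run needs exactly one such tree, so
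\begin{equation}\label{eq:forest}
 \Prob{\text{the run on $F$ is good}}\le nq(1-q)^{n-1}\le\beta.
\end{equation}

\medskip\noindent\emph{Exposing a run.}
In either network, first reveal the active nodes and their tapes, and call these nodes \emph{known}. This information has the same distribution in $K_n$ as in $F$. Then go through the messages one at a time. Order them by round, then by the order in which their senders became known (the active nodes first, by index), then by port. When a message takes an edge not yet revealed, \emph{open} that edge: reveal the receiver, its tape and the port of arrival, and call the receiver known. An unknown node is passive and has heard nothing, so only known nodes send.

Stop as soon as more than $2f+1$ nodes are known or an $(f+1)$st message is due. The run is then bad, by~\eqref{eq:few} or by definition. If we never stop in this way, we see every message and every leader is known. In both cases at most $f$ edges are opened, and what was revealed determines whether the run is good.

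\medskip\noindent\emph{The coupling.}
In $F$, an opening always reaches an unknown child of the sender. It reveals a random passive tape and a uniform port, independent of each other and of the past.

In $K_n$, suppose that $k\le2f+1$ nodes are known and that the sender has $d$ revealed edges. These all lead to known nodes. Given the past, the receiver is uniform among the other $n-1-d$ neighbors of the sender. Call it a \emph{collision} if the receiver is already known. This has probability
\[
 \frac{k-1-d}{n-1-d}\le\frac{2f}{n-1}.
\]
About an unknown receiver we have learned only that its tape is passive, and nothing about its port numbering. So an opening without a collision reveals a tape and a port distributed exactly as in $F$.

We may therefore sample $F$ first and build $K_n$ from it. Copy the active nodes and their tapes. At each opening, choose the receiver with fresh randomness and, if it is unknown, give it the tape and port revealed by the same opening in $F$. At the first collision, or when the exposure ends, sample the rest of $K_n$ from its conditional distribution. Whatever $F$ is, there is no collision with probability at least $(1-2f/(n-1))^f$. In that event the two exposures agree step by step, up to the names of the nodes, so the two runs are both good or both bad. The lemma follows from~\eqref{eq:forest}.
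\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $f=f(n)$ is an integer below $(n-1)/2$. If the algorithm uses identifiers, make it anonymous by letting each node draw its own uniformly from $\{1,\dots,n^4\}$. (A node halts in any situation that its program does not cover.) The identifiers are distinct with probability at least $1-n^{-2}$. The guarantees of the algorithm hold for every port numbering and all distinct identifiers, so with random ports the run is good with probability at least $1/e+\eps-o(1)$. On the other hand, Lemma~\ref{lem:forest} and Bernoulli's inequality give
\[
 \Prob{\text{the run is good}}\le\beta+\frac{2f^2}{n-1}.
\]
Since $\beta=1/e+o(1)$, we get $2f^2/(n-1)\ge\eps-o(1)$.
\end{proof}

\begin{corollary}\label{cor:whp}
If the algorithm in Theorem~\ref{thm:lower} solves leader election with high probability, then $f(n)=\Omega(\sqrt{n\log n})$.
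\end{corollary}

\begin{proof}
The run in the preceding proof is now bad with probability $n^{-\Omega(1)}$. We may assume that $f\le(n-1)/4$. As $\beta\le1/2$, and $1-x\ge e^{-2x}$ on $[0,1/2]$, Lemma~\ref{lem:forest} bounds the same probability from below by $\frac12\exp(-4f^2/(n-1))$.
\end{proof}

\section{Conclusion}

The upper bound of~\cite{KPPRT} reduces to a uniform birthday problem, and the lower bound to $n$ independent trials. The authors of~\cite{KPPRT} observed that, with large constant probability, a leader can be elected within $O(\sqrt n)$ messages, and they asked whether high probability costs more. Corollary~\ref{cor:whp} shows that it does, if in both regimes exceeding the message budget counts as a failure. A factor of $\log n$ remains between that corollary and Theorem~\ref{thm:upper} for complete networks. Can it be closed for algorithms that run in a constant number of rounds?

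\end{document}
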